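\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{theo}[subsection]{Theorem}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Qlb}{\overline{\Q}_l}

\title{\bf A short proof of the effective bounds for the torsion of elliptic
curves over number fields.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive Parent's bounds for torsion points of prime power order from the
theorem of Kolyvagin and Logachev, without formal immersions or Kloosterman
sums.
\end{abstract}
\tableofcontents

\section{Statement of the results.}

\subsection{Introduction.}
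{\it Merel \cite{Merel}, building on work of Mazur and Kamienny, proved that
the torsion of an elliptic curve over a number field is bounded in terms of the
degree $d$ of the field. Oesterl\'e showed that the primes dividing its order
are at most $(1+3^{d/2})^2$ (see \cite{DKSS}). Parent \cite{Parent} made the
theorem effective by bounding the prime powers as well. Recently Yap \cite{Yap}
presented a proof of Merel's theorem for points of prime order which avoids the
theorem of Kolyvagin and Logachev. That paper works out no explicit bound, and
for prime powers it refers to Faltings' theorem.

We give a short proof of Parent's theorem, with somewhat better bounds
(Corollary \ref{main}). Like Parent, we quote the theorem of Kolyvagin and
Logachev for a newform; it is our only deep ingredient. We do without the three
long parts of his argument. The structure of the Hecke algebra on old forms is
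replaced by a single projector. Formal immersions, tangent spaces of N\'eron
models and Raynaud's theorem are replaced by the expansion of $\log(1+X)$.
Manin's presentation of homology and the estimate for Kloosterman sums are
replaced by a count of points on two circles.}

\subsection{Outline of the proof.}
Throughout, $K$ is a number field of degree $d$, $E$ is an elliptic curve over
$K$, and $P\in E(K)$ has order $p^n$ with $p$ prime. We use two auxiliary
primes different from $p$:
$$l=3\ \ (l=5\hbox{ if }p=3),\qquad s=2\ \ (s=3\hbox{ if }p=2).$$
The first step is classical.

\begin{prop}\label{local}
If $E$ fails to have split multiplicative reduction at some place $v\mid l$,
then $p^n\le 2(l^d+1)$.
\end{prop}
{\bf Proof.} The residue field of $v$ has $\kappa\le l^d$ elements. The kernel
of reduction is a pro-$l$ group, so $P$ keeps its order in the group of
rational points of the special fibre of the N\'eron model. With good reduction,
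this group has order at most $(1+\sqrt\kappa)^2\le2(\kappa+1)$. With additive
reduction, it has an $l$-subgroup of index at most $4$. With non-split
multiplicative reduction, its order divides $2(\kappa+1)$ (see
\cite{Silverman}, IV.9). $\Box$

\medskip
We may therefore assume that $E$ has split multiplicative reduction at all
places above $l$, and that $p^n>l^d-1$. Let $p^a$ be the largest power of $p$
not exceeding $l^d-1$, and put $N=p^{n-a}$. For $q\in\Qlb$ with $0<|q|<1$, let
$x(q)$ be the point of $X_0(N)$ given by the Tate curve $\Gm/q^{\Z}$ and its
subgroup $\mu_N$. In Section 2 we prove:

\begin{lemm}\label{tate}
There is a point $x\in X_0(N)(K)$ such that, for each $v\mid l$, one has
$x=x(q_v)$ for some $q_v\in K_v$ with $0<|q_v|<1$.
\end{lemm}

Let $H=H_1(X_0(N);\Z)$, a subgroup of $H'=H_1(X_0(N),\mathrm{cusps};\Z)$. For
$u\in\Q$, the upward vertical line from $u$ to $\infty$ has a class
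$\{u,\infty\}\in H'$, which depends only on $u$ modulo $1$. The Hecke operators
preserve $H$ and satisfy
\begin{equation}\label{hecke}
T_i\{u,\infty\}=\sum_{\substack{\alpha\delta=i\\ (\alpha,N)=1}}\
\sum_{0\le\beta<\delta}\Big\{\frac{\alpha u+\beta}{\delta},\infty\Big\}.
\end{equation}
Consider
\begin{equation}\label{cycle}
c=(T_s-s-1)\{0,\infty\}=\sum_{b=1}^{s-1}\big(\{b/s,\infty\}-\{0,\infty\}\big).
\end{equation}
Since $s$ is prime to $N$, the cusps $b/s$ are equivalent to $0$, so $c\in H$.

Let $V\subset S_2(\Gamma_0(N))$ be the span of the forms $g(\delta z)$, where
$g$ is a newform of level $N_g\mid N$ with $L(g,1)\ne0$, and
$\delta\mid N/N_g$. The cycle $c$ provides elements of $V$ with integer
coefficients (Section 3):

\begin{prop}\label{forms}
For every homomorphism $\varphi:H\to\Z$, the series
$\sum_{i\ge1}\varphi(T_ic)\,q^i$ is the expansion of a form in $V$.
\end{prop}

Integrating these forms $l$-adically from $\infty$ to the conjugates of $x$, we
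obtain in Section 4 a version of Kamienny's criterion:

\begin{theo}\label{criterion}
If there is a point $x$ as in Lemma \ref{tate}, then $T_1c,\dots,T_dc$ are
linearly dependent in $H\otimes\F_l$.
\end{theo}

In the other direction, Section 5 contains an elementary proof of the
following statement, in which $N$ need not be a prime power.

\begin{prop}\label{indep}
Let $r\ge2$ be an integer. Suppose that $N\ge400\,r^3(r-1)^2$ and that
$15\nmid N$. Then the symbols $\{u,\infty\}$, for $u\in\Q/\Z$ of denominator at
most $r$, are linearly independent in $H'\otimes\F$ for every field $\F$.
\end{prop}

Together these give Parent's theorem (\cite{Parent}, Corollaire 1.8).

\begin{cor}\label{main}
If an elliptic curve over a number field of degree $d$ has a rational point of
order $p^n$, with $p$ prime, then
$$p^n<400\,(l^d-1)(sd)^3(sd-1)^2<60\,(l^d-1)(sd)^6 .$$
In particular:
\begin{enumerate}
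\item $p^n\le65\,(3^d-1)(2d)^6$ if $p\ge5$;
\item $p^n\le65\,(5^d-1)(2d)^6$ if $p=3$;
\item $p^n\le129\,(3^d-1)(3d)^6$ if $p=2$.
\end{enumerate}
\end{cor}
{\bf Proof.} Put $r=sd$. The first inequality is clear if $p^n\le2(l^d+1)$, so
we may assume that Lemma \ref{tate} applies. Suppose that
$N\ge400\,r^3(r-1)^2$. By (\ref{hecke}) and (\ref{cycle}), $T_ic$ is a
combination of symbols $\{u,\infty\}$ with $u=(\alpha b+s\beta)/(s\delta)$ and
$0\le b<s$. The denominators are at most $si$, and $u\equiv1/(si)$ modulo $1$
only for $(\alpha,\delta,b,\beta)=(1,i,1,0)$. So $\{1/(si),\infty\}$ has
coefficient $1$ in $T_ic$ and does not occur in $T_jc$ for $j<i$. By
Proposition \ref{indep}, $T_1c,\dots,T_dc$ are independent in $H'\otimes\F_l$,
hence also in $H\otimes\F_l$. This contradicts Theorem \ref{criterion}.

Thus $N<400\,r^3(r-1)^2$, and $p^n=p^aN\le(l^d-1)N$ gives the first inequality.
The second follows from $4r^3-27(r-1)^2=(r-3)^2(4r-3)\ge0$ and
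$400\cdot4/27<60$. $\Box$

\medskip\noindent
{\bf Remarks.} {\it The overall strategy is that of \cite{Mazur},
\cite{Kamienny}, \cite{Merel} and \cite{Parent}. Parent credits Oesterl\'e with
the passage to a quotient of $E$, of which Lemma \ref{tate} is a variant. The
cycle $c$ also comes from the arguments of Merel, Oesterl\'e and Parent.
Section 4 is an instance of the method of Chabauty and Coleman, which Siksek
\cite{Siksek} developed for symmetric powers of curves. Yap uses such integrals
on $X_0(p)$, at the prime $p$, to construct a quotient of rank zero.

Proving independence by intersection numbers is Merel's idea, and test paths
with an auxiliary denominator occur in Oesterl\'e's proof (\cite{DKSS}, Section
6). Both rely on Kloosterman sums for large $d$. Here the auxiliary denominator
is a square $Q^2$, so that inversion is affine on each class modulo $Q$, as in
Sali\'e's computation \cite{Salie}. We have not seen the resulting counting
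argument elsewhere.

For odd $p$ the proof also works with $l=2$, which replaces $3^d$ and $5^d$ by
$2^d$; see the end of Section 4.}

\section{Quotients of Tate curves.}
We prove Lemma \ref{tate}. Let $C=\langle P\rangle$, and let $C'$ be its
subgroup of order $p^a$. The isogeny $\psi:E/C'\to E/C$ is cyclic of degree $N$
and defined over $K$, and so is its dual $\hat\psi$. We take for $x$ the point
$(E/C,\ker\hat\psi)$.

Let $v\mid l$. Tate's uniformization (\cite{Silverman}, V.3 and V.5) gives
$E(K_v)=K_v^\times/q_E^{\Z}$. Let $\Lambda\supset\Lambda'$ be the inverse
images of $C$ and $C'$ in $K_v^\times$. Since $\Lambda$ contains $q_E^{\Z}$
with finite index, we have $\Lambda=\mu_e\times u^{\Z}$ for some $e\ge1$ and
some $u$ with $0<|u|<1$.

The group $\mu_e$ embeds in $C$, so $e$ is a power of $p$. As $p\ne l$, it also
embeds in the multiplicative group of the residue field, so $e\le l^d-1$. Hence
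$e\mid p^a$, and $\mu_e\subset\Lambda'$ because $C$ is cyclic. Since
$[\Lambda:\Lambda']=N$, it follows that $\Lambda'=\mu_e\times u^{N\Z}$.

Put $q_v=u^e$. The map $z\mapsto z^e$ identifies $E/C$ with $\Gm/q_v^{\Z}$ and
$E/C'$ with $\Gm/q_v^{N\Z}$. Then $\psi$ is induced by the identity of $\Gm$.
So $\hat\psi$ is induced by $z\mapsto z^N$, and its kernel is $\mu_N$. $\Box$

\section{Cusp forms of rank zero.}

\subsection{Reminders.}
Let $S=S_2(\Gamma_0(N))$. We identify $f=\sum a_i(f)q^i\in S$ with the
differential $f\,dq/q$ on $X_0(N)$, and with the corresponding invariant
differential on $J_0(N)$. Let $\T\subset\mathrm{End}(S)$ be the ring generated
by the $T_i$. We use three standard facts (\cite{AL}, \cite{DI}).
\begin{enumerate}
\item[(a)] Integration embeds $H\otimes\R$ in the dual of $S$. The ring $\T$
acts on $H$, and $\int_{t\gamma}f=\int_\gamma tf$.
\item[(b)] One has $a_1(T_if)=a_i(f)$, and every additive map $\T\to\C$ is of
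the form $t\mapsto a_1(tf)$ for some $f\in S$.
\item[(c)] One has $S=\bigoplus_gS_g$, where $g$ runs through the newforms of
level $N_g\mid N$ and $S_g$ is spanned by the $g(\delta z)$ with
$\delta\mid N/N_g$. For $i$ prime to $N$, $T_i$ acts on $S_g$ as the real
scalar $a_i(g)$. Distinct newforms give distinct systems of scalars.
\end{enumerate}
To a newform $g$, Shimura attaches a quotient $A_g$ of $J_0(N_g)$ over $\Q$,
such that $g$ is the pull-back of an invariant differential on $A_{g,\C}$. The
following result will be used in Section 4. It is Theorem 0.3 of \cite{KL},
whose hypothesis on quadratic twists is supplied by \cite{BFH} or \cite{MM}.

\begin{theo}\label{KL}
{\bf (Kolyvagin--Logachev)} If $g$ is a newform of weight $2$ on
$\Gamma_0(N_g)$ with $L(g,1)\ne0$, then $A_g(\Q)$ is finite.
\end{theo}

\subsection{The forms attached to the cycle $c$.}
We prove Proposition \ref{forms}. Let $V'$ be the sum of the $S_g$ with
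$L(g,1)=0$, so that $S=V\oplus V'$. By (c) and Lagrange interpolation, there is
an element $\varepsilon\in\T\otimes\R$ acting as $0$ on $V$ and as $1$ on $V'$.

For $h=g(\delta z)$ we have
$$\int_ch=(a_s(g)-s-1)\int_{\{0,\infty\}}h
=(s+1-a_s(g))\,\frac{L(g,1)}{\delta}.$$
So $\int_c$ vanishes on $V'$. Hence
$\int_{\varepsilon c}h=\int_c\varepsilon h=0$ for all $h\in S$, and
$\varepsilon c=0$ by (a).

By (b), there is $f\in S$ with $a_1(tf)=\varphi(tc)$ for all $t\in\T$. In
particular $a_i(f)=\varphi(T_ic)$. The identity extends by $\R$-linearity to
$\T\otimes\R$, and gives
$$a_i(\varepsilon f)=a_1(T_i\varepsilon f)=\varphi(T_i\varepsilon c)=0
\qquad(i\ge1).$$
Thus $\varepsilon f=0$, which means that $f\in V$. $\Box$

\section{Logarithms.}

\subsection{The logarithm of $J_0(N)$ near infinity.}
Fix an isomorphism $\C\simeq\Qlb$. An invariant differential $\omega$ on an
abelian variety $A$ over $\Qlb$ defines a homomorphism
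$\log_\omega:A(\Qlb)\to\Qlb$, which near the origin is the primitive of
$\omega$. It is linear in $\omega$, and
$\log_{\pi^*\omega}=\log_\omega\circ\,\pi$ for a homomorphism $\pi$ of abelian
varieties. On the Jacobian of a curve with good reduction, its value at the
difference of two points in one residue disc is found by integrating $\omega$
term by term (\cite{Coleman}; see also \cite{MP}).

The curve $X_0(N)$ is smooth over $\Z_l$, and the Tate curve with its subgroup
$\mu_N$ identifies the completion along $\infty$ with
$\mathrm{Spf}\,\Z_l[[q]]$ (\cite{DR}, VII). So for $f\in S$ and $0<|q|<1$,
\begin{equation}\label{tiny}
\log_f\big([x(q)-\infty]\big)=\sum_{i\ge1}a_i(f)\,\frac{q^i}{i}.
\end{equation}

\begin{lemm}\label{vanish}
If $f\in V$, then $\log_f$ vanishes on $J_0(N)(\Q)$.
\end{lemm}
{\bf Proof.} By linearity we may take $f=g(\delta z)$ with $L(g,1)\ne0$. The
map $z\mapsto\delta z$ defines a morphism $X_0(N)\to X_0(N_g)$ over $\Q$, and
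hence a homomorphism $\pi:J_0(N)\to A_g$ over $\Q$. We have $f=\pi^*\omega$ for
some invariant differential $\omega$. The homomorphism $\log_\omega$ vanishes
on $A_g(\Q)$, because this group is finite by Theorem \ref{KL}. $\Box$

\subsection{Proof of the criterion.}
We prove Theorem \ref{criterion}. Each of the $d$ embeddings
$\sigma:K\to\Qlb$ extends continuously to one completion $K_v$ with $v\mid l$.
Put $q_\sigma=\sigma(q_v)$, so that $\sigma(x)=x(q_\sigma)$. The class of
$\sum_\sigma(\sigma(x)-\infty)$ lies in $J_0(N)(\Q)$. By (\ref{tiny}) and Lemma
\ref{vanish}, every $f\in V$ satisfies
\begin{equation}\label{relation}
\sum_{i\ge1}a_i(f)\,\tau_i=0,\qquad\hbox{where }\
\tau_i=\frac1i\sum_\sigma q_\sigma^i .
\end{equation}

Consider the polynomial
$$\prod_\sigma(1-q_\sigma X)=\prod_{v\mid l}\mathrm{N}_{K_v/\Q_l}(1-q_vX).$$
Since $0<|q_\sigma|<1$, it lies in $1+lX\Z_l[X]$ and has degree exactly $d$.
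Write it as $1+l^kG$, with $k\ge1$ and
$G=\lambda_1X+\dots+\lambda_dX^d\in\Z_l[X]$ non-zero modulo $l$. Taking formal
logarithms, we get
\begin{equation}\label{log}
-\sum_{i\ge1}\tau_iX^i=\sum_{j\ge1}(-1)^{j-1}\frac{l^{jk}}{j}\,G^j
\equiv l^kG\pmod{l^{k+1}\Z_l[[X]]}.
\end{equation}
Indeed, as $l$ is odd, $\mathrm{ord}_l(j)\le j-2$ for every $j\ge2$, and then
$jk-\mathrm{ord}_l(j)\ge k+1$.

Apply (\ref{relation}) to the form of Proposition \ref{forms}, whose
coefficients are integers. Dividing by $l^k$ and using (\ref{log}), we find
$$\sum_{i=1}^d\lambda_i\,\varphi(T_ic)\equiv0\pmod l .$$
This holds for every $\varphi:H\to\Z$, and $H$ is free of finite rank. So
$\sum\lambda_iT_ic=0$ in $H\otimes\F_l$, and the $\lambda_i$ are not all zero
modulo $l$. $\Box$

\medskip\noindent
{\bf Remark.} {\it This remark is not needed for Corollary \ref{main}. Let $p$
be odd and take $l=2$. The only step that changes is (\ref{log}), where the
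term $j=2$ must be kept. So $G$ is replaced by $G(1-2^{k-1}G)$, which is
non-zero modulo $2$ and has degree at most $2d$. Hence $T_1c,\dots,T_{2d}c$ are
dependent modulo $2$. The proof of Corollary \ref{main}, with $r=4d$, now gives
$N<400\,(4d)^5$ and
$$p^n<400\,(2^d-1)(4d)^5 .$$
Suppose moreover that $n=1$ and $p>(1+2^{d/2})^2$. The proof of Proposition
\ref{local} shows that the reduction is split multiplicative at every place
above $2$, and here $N=p$. So $p<400\,(4d)^5$, which is less than $2^d$ for
$d\ge47$. Thus for $d\ge47$ Oesterl\'e's bound can be replaced by
$(1+2^{d/2})^2$.}

\section{Counting lemma.}

\subsection{Notation and reminders.}
This section proves Proposition \ref{indep}, and uses nothing from Sections 2
to 4. For $u\in\Q$, let $A_u$ be the path $y\mapsto u+iy$ $(y>0)$, projected to
the Riemann surface $Y_0(N)$. It represents $\{u,\infty\}$. Counting crossings
with signs defines the intersection pairing $H_1(Y_0(N);\Z)\times H'\to\Z$.
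Given a non-empty set of the paths $A_u$ with small denominators, we shall find
a loop that crosses one of them once and misses the others. The loop is built
with the help of two computations.

\begin{lemm}\label{disjoint}
Let $u$ and $\xi$ be rational numbers with exact denominators $k<M$. If
$kM\le N$, then $A_u$ and $A_\xi$ are disjoint.
\end{lemm}
{\bf Proof.} Write $u=j/k$. Suppose that an element
$g=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$
of $\Gamma_0(N)$ sends a point of the line above $u$ to the line above $\xi$.
Since $\xi-u\notin\Z$, we have $\gamma\ne0$, so $|\gamma|\ge N>k$. The integer
$k'=\gamma j+\delta k$ is non-zero, as otherwise $\gamma$ would divide $k$. So
$g$ maps the line above $u$ to the half-circle with ends $\alpha/\gamma$ and
$gu=(\alpha j+\beta k)/k'$, whose diameter is $k/|\gamma k'|$. The number $\xi$
lies strictly between these ends. Therefore
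$$\frac1{M|k'|}\le|\xi-gu|<\frac{k}{|\gamma k'|},$$
and $|\gamma|<kM\le N$, a contradiction. $\Box$

\medskip
Let $W$ be the involution $z\mapsto-1/(Nz)$, which exchanges the cusps $0$ and
$\infty$ of $X_0(N)$. The next identity is the classical one behind the
functional equation of twisted $L$-series.

\begin{lemm}\label{fricke}
Let $b$, $b'$ and $M\ge1$ be integers with $Nbb'\equiv-1\pmod M$. For $h>0$,
the points
$$\frac bM+\frac{i}{NM^2h}\qquad\hbox{and}\qquad W\Big(\frac{b'}M+ih\Big)$$
have the same image in $Y_0(N)$.
\end{lemm}
{\bf Proof.} The matrix
$g=\left(\begin{smallmatrix}M&-b\\-Nb'&(1+Nbb')/M\end{smallmatrix}\right)$ lies
in $\Gamma_0(N)$. For $z=b/M+iy$ we have $gz=iMy/(1/M-iNb'y)$, and so
$W(gz)=b'/M+i/(NM^2y)$. Take $y=1/(NM^2h)$. $\Box$

\subsection{Proof of the proposition.}
Suppose that $\sum_{u\in\Sigma}\lambda_u\{u,\infty\}=0$ in $H'\otimes\F$, where
$\Sigma\subset\Q/\Z$ is a non-empty set of points of denominator at most $r$,
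and every $\lambda_u$ is non-zero.

\medskip\noindent
{\bf First step: two circles.} For large $h$, the formulas
$$C_\infty(\theta)=\theta+ih,\qquad C_0(\theta)=W(\theta+ih)
\qquad(\theta\in\R/\Z)$$
parametrize small disjoint circles in $Y_0(N)$ around the cusps $\infty$ and
$0$. Let $u\in\Sigma$. Being a geodesic, $A_u$ runs at each end into a cusp
along a ray of the standard local parameter. The upper end goes to $\infty$.
The lower end does not, because $N$ does not divide the denominator of $u$. The
rest of $A_u$ is compact, so it misses all small enough circles. We can
therefore fix $h$ such that, for every $u\in\Sigma$:
\begin{itemize}
\item $A_u$ meets $C_\infty$ exactly once, transversally, at $C_\infty(u)$;
\item $A_u$ meets $C_0$ at most once.
\end{itemize}

\noindent
{\bf Second step: a family of loops.} Choose $\rho\in\{3,5\}$ not dividing $N$,
and a power $Q$ of $\rho$ with
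$$4r(r-1)<Q\le20\,r(r-1).$$
Then $rQ^2\le N$. Since $2$ is not a square modulo $\rho$, there is
$m\in\{2,4\}$ such that $-mN$ is a square modulo $\rho$, and hence modulo
$Q^2$. So there is an integer $w$ with $mNw^2\equiv-1\pmod{Q^2}$. For $t\in\Z$,
put
$$\xi_t=\frac{m(w+Qt)}{Q^2},\qquad \eta_t=\frac{w-Qt}{Q^2}.$$
The numerators satisfy
$$N\cdot m(w+Qt)\cdot(w-Qt)\equiv-1\pmod{Q^2}.$$
In particular $\xi_t$ has exact denominator $Q^2>r$. By Lemma \ref{fricke}, a
segment of $A_{\xi_t}$ joins $C_\infty(\xi_t)$ to $C_0(\eta_t)$. By Lemma
\ref{disjoint}, this segment, including its ends, meets no $A_u$ with
$u\in\Sigma$.

For $0\le t<Q$, consider the arcs
$$I_t=C_\infty\big([\xi_t,\xi_{t+1}]\big),\qquad
J_t=C_0\big([\eta_{t+1},\eta_t]\big),$$
whose parameter intervals have lengths $m/Q$ and $1/Q$. Let $L_t$ be the loop
that follows $I_t$, descends $A_{\xi_{t+1}}$, follows $J_t$, and returns along
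$A_{\xi_t}$. It can meet the $A_u$ only in the interiors of $I_t$ and $J_t$.

\medskip\noindent
{\bf Third step: the count.} Placed end to end, the arcs $I_t$ go $m$ times
around $C_\infty$. So each point $C_\infty(u)$, $u\in\Sigma$, lies on exactly
$m$ of them. Distinct points of $\Sigma$ are at distance at least $1/(r(r-1))$
in $\R/\Z$, and this exceeds $m/Q$. So no $I_t$ contains two of these points.
Thus exactly $m|\Sigma|$ of the arcs $I_t$ meet some $A_u$, and each of them is
crossed just once.

The arcs $J_t$ go only once around $C_0$. So at most $|\Sigma|$ of them meet
some $A_u$.

Since $m\ge2$, there is an index $t$ such that $I_t$ is crossed, say by
$A_{u_0}$, while $J_t$ meets no $A_u$. The loop $L_t$ then has intersection
number $\pm1$ with $\{u_0,\infty\}$, and $0$ with $\{u,\infty\}$ for every
other $u\in\Sigma$. Pairing it with our relation gives $\lambda_{u_0}=0$, a
contradiction. $\Box$

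\end{document}
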